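\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}

\title[Noncomplemented lattices and fixed points]{Noncomplemented lattices of finite length\\ and the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded lattice is \emph{noncomplemented} if one of its elements has no complement. Baclawski and Bj\"orner proved in 1979 that a finite noncomplemented lattice, with $0$ and $1$ removed, has the fixed point property. Whether the same holds for infinite lattices of finite length is a question going back to Bj\"orner. We answer it negatively: there is a countable noncomplemented lattice of finite length with an automorphism of finite order which fixes only $0$ and $1$. We also obtain a finite noncomplemented lattice in which only $0$ and $1$ are fixed by all automorphisms. Both results come from one construction, which turns a fixed point free group action on a collapsible complex into a fixed point free action on a noncomplemented lattice. The main step is to express the collapse as a bilinear game with no approximate equilibrium of a prescribed value.
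\end{abstract}

\maketitle

\section{Introduction}

A poset has the \emph{fixed point property} (FPP for short) if each of its order preserving self-maps has a fixed point. For lattices, FPP amounts to completeness \cite{tarski, davis}. Multivalued versions were studied by Walker \cite{walker} and by Duffus, Laflamme, Pouzet and Woodrow \cite{DLPW}. The obstructions which the latter authors isolate in passing from finite to infinite orders are the chain of integers and the power set of $\omega$. Both involve infinite chains, and a lattice of finite length has all the fixed point properties they consider. In this paper we show that a bound on the length of chains is not enough to carry another classical fixed point theorem from finite lattices to infinite ones.

Let $L$ be a lattice with least element $0$ and largest element $1$. Its \emph{proper part}, also called a \emph{truncated lattice}, is the poset $\overline L:=L\setminus\{0,1\}$. A \emph{complement} of $x\in L$ is an element $y$ with $x\wedge y=0$ and $x\vee y=1$, and $L$ is \emph{noncomplemented} if some element has no complement. Baclawski and Bj\"orner \cite{BB1, BB2} proved that \emph{the proper part of a finite noncomplemented lattice has FPP}. Their proof shows that the order complex of $\overline L$ is acyclic and then applies the Lefschetz fixed point theorem.

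The chain $\Z\cup\{-\infty,+\infty\}$ shows that some finiteness assumption is needed. On the other hand, Bj\"orner \cite{bjorner} proved that the order complex of $\overline L$ is contractible for every noncomplemented lattice $L$, finite or not. Also, if $x$ has no complement then every element of $\overline L$ is at distance at most two from $x$ in the comparability graph, so a map cannot push points off to infinity as the shift of an infinite fence does. The following question goes back to Bj\"orner's work; see the surveys \cite{schroder1, schroder2} for its background.

\begin{question}\label{q:main}
Does the proper part of every noncomplemented lattice of finite length have FPP?
\end{question}

The finite theorem has been revisited several times. The reductions of Constantin and Fournier \cite{CF} give another proof (see \cite{schroder1}), Kozlov \cite{kozlov} showed that the order complex is nonevasive, and Baclawski \cite{baclawski} found a combinatorial proof. To our knowledge Question \ref{q:main} has remained open. We show that the answer is negative, even for automorphisms of finite order.

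\begin{maintheorem}\label{main1}
There is a countable noncomplemented lattice $L$ of finite length such that $\overline L$ does not have FPP. In fact, given two distinct primes $p$ and $p'$, one can choose $L$ with an automorphism which fixes only $0$ and $1$ and whose order divides a power of $pp'$.
\end{maintheorem}

Two primes are necessary. By Smith's theorem (see \cite[Chapter VII]{brown}), a finite $p$-group acting simplicially on a finite dimensional contractible complex has a fixed point. Hence an automorphism of prime power order of a noncomplemented lattice $L$ of finite length fixes an element of $\overline L$.

The finite theorem might also be extended in another direction, from one map to several. In a finite dismantlable poset some element is fixed by all automorphisms \cite{stong}. This fails for truncated noncomplemented lattices.

\begin{maintheorem}\label{main2}
There is a finite noncomplemented lattice in which $0$ and $1$ are the only elements fixed by all automorphisms.
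\end{maintheorem}

Fixed point free actions on contractible complexes have been known since the examples of Conner and Floyd \cite{conner-floyd} and of Floyd and Richardson \cite{floyd-richardson}. They do not directly give lattices of the kind we need. The absence of a complement is a contraction in \emph{two} steps: from $y$ to $x\wedge y$ or $x\vee y$, and from there to $x$. Our third result shows that any bounded number of steps can be reduced to two, at the cost of enlarging the group. A complex is \emph{uniformly collapsible} if it has finite dimension and can be collapsed to a vertex in finitely many rounds of simultaneous elementary collapses (Definition \ref{def:uniform}).

\begin{maintheorem}\label{main3}
Let a finite group $H$ act with no fixed face on a uniformly collapsible simplicial complex $K$. Then for every sufficiently large $k$ there is a noncomplemented lattice $L$ of finite length with an action of the $k$-fold iterated wreath product $\Gamma_k$ of $H$ such that:
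\begin{enumerate}[(i)]
\item every subgroup of $\Gamma_k$ which is transitive on $H^k$ fixes only $0$ and $1$;
\item $L$ is finite if $K$ is finite, and countable if $K$ is countable.
\end{enumerate}
\end{maintheorem}

If $H$ is cyclic then $\Gamma_k$ has a transitive cyclic subgroup. Thus Main Theorem \ref{main1} follows once we have a uniformly collapsible complex on which $\Z/pp'\Z$ acts with no fixed face. We construct one in Section \ref{sec:complex}.

The lattice of Main Theorem \ref{main3} is the Galois lattice of a relation $\beta(c,z)\geq 1$, where $\beta$ is bilinear. We view $\beta$ as the common payoff of two players. By the minimax theorem, a complement of a suitable element would give an approximate equilibrium of value close to $1$. In Section \ref{sec:game} we use a collapse of $K$ to define a small game with no nonzero equilibrium. The collapse is not $H$-invariant, so an invariant game must offer all its translates, and the argument breaks down when a player mixes them. In Section \ref{sec:lattice} we overcome this by placing a copy of the small game at each node of a tree. The total amount of mixing is then bounded independently of the height of the tree. Section \ref{sec:conclusion} contains a summary and some problems.

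\section{Preliminaries}

A lattice has \emph{finite length} if the sizes of its chains have a finite bound. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. A \emph{weight} on a set $E$ is a finitely supported map $w:E\rightarrow[0,\infty)$. For $F\subseteq E$ we set $w(F):=\sum_{y\in F}w(y)$, and $|w|:=w(E)$ is the \emph{mass} of $w$.

Suppose that a relation between two sets $A$ and $B$ is given. For $F\subseteq A$, let $F^\perp$ be the set of elements of $B$ related to every element of $F$, and define $Z^\perp\subseteq A$ similarly for $Z\subseteq B$. The sets $Z^\perp$ are the \emph{closed} subsets of $A$; they are the sets $F$ with $F^{\perp\perp}=F$. Ordered by inclusion they form a complete lattice, the \emph{Galois lattice} of the relation, in which meets are intersections \cite{birkhoff}.

We use the minimax theorem in the following form. It is obtained by separating a convex subset of $\R^r$ from the open set $(b,\infty)^r$.

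\begin{fact}\label{fact:minimax}
Let $f_1,\dots,f_r$ be affine functions on a nonempty convex set and let $b\in\R$. Either there is a point at which all the $f_i$ exceed $b$, or some convex combination of the $f_i$ is everywhere at most $b$.
\end{fact}

Simplicial complexes may be infinite, and they contain the empty face. The join is denoted by $*$, and homology has integer coefficients. A group acts on a simplicial complex \emph{with no fixed face} if it acts by automorphisms and no nonempty face is invariant under the whole group. Equivalently, no face contains an orbit of vertices.

For gluing purposes we also use \emph{simplicial cell complexes}. These are the regular CW complexes in which every closed cell, with its faces, is isomorphic to a simplex; distinct cells may have the same vertices. This class is closed under gluing along subcomplexes, and the barycentric subdivision of such a complex is a simplicial complex.

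\begin{definition}\label{def:uniform}
A simplicial cell complex $K$ \emph{collapses in one round} to a subcomplex $K'$ if the cells outside $K'$ can be partitioned into pairs $(\sigma,\tau)$ such that $\sigma$ is a facet of $\tau$ and all other proper faces of $\tau$ are in $K'$. It \emph{collapses uniformly} to $K'$ if it can be reduced to $K'$ in finitely many rounds. It is \emph{uniformly collapsible} if it has finite dimension and collapses uniformly to a vertex.
\end{definition}

A round with a single pair is an \emph{elementary collapse}, and its inverse is an \emph{elementary expansion}. For finite complexes, uniform collapses are just collapses.

\begin{lemma}\label{lem:rounds}
\begin{enumerate}[(i)]
\item Let $K$ be the union of a subcomplex $K'$ and of finite subcomplexes $M_i$ of bounded size, any two of which meet inside $K'$. If each $M_i$ collapses to $M_i\cap K'$, then $K$ collapses uniformly to $K'$.
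\item The barycentric subdivision of a uniformly collapsible complex is uniformly collapsible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), perform the $n$-th elementary collapse of all the $M_i$ in the same round. For (ii), recall that the barycentric subdivision of a simplex collapses to the subdivided union of all its facets but one, and apply (i) to each round.
\end{proof}

The next fact is Whitehead's theorem on formal deformations, combined with the vanishing of the Whitehead group of the trivial group \cite{whitehead1, whitehead2}. See \cite{cohen} for an exposition in terms of CW complexes.

\begin{fact}\label{fact:whitehead}
Let $P^-\subseteq P$ be finite simply connected simplicial complexes with $H_*(P,P^-)=0$. Then $P$ can be transformed into $P^-$ by a finite sequence of elementary simplicial collapses and expansions, none of which removes a face of $P^-$.
\end{fact}

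\begin{corollary}\label{cor:whitehead}
For such a pair there is a finite simplicial cell complex $M\supseteq P$ which collapses to $P$ and also collapses to $P^-$.
\end{corollary}

\begin{proof}
Let $P=P^0,\dots,P^r=P^-$ be the sequence of Fact \ref{fact:whitehead}. Starting from $M^0:=P$, we construct $M^i$ which collapses to $P$ and to a copy of $P^i$ containing $P^-$. If $P^{i+1}$ comes from $P^i$ by a collapse, set $M^{i+1}:=M^i$. If it comes by an expansion, attach two new cells accordingly to the copy of $P^i$. These cells can be collapsed away again. They do not obstruct the collapse of $M^i$ to $P^i$, since their other faces lie in $P^i$. Take $M:=M^r$.
\end{proof}

\section{Collapsible complexes with no fixed face}\label{sec:complex}

We first give a way to obtain uniform collapsibility from homological information.

\begin{definition}
Let $Y_0$ be a subcomplex of a simplicial complex $Y$. A \emph{layering} of $(Y,Y_0)$ is a finite chain of subcomplexes $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_r=Y$ together with, for each $i\geq1$, a family of finite connected subcomplexes of bounded size, the \emph{pieces of layer $i$}. We require that $Y_i$ be the union of $Y_{i-1}$ and these pieces, and that any two of these pieces meet inside $Y_{i-1}$. For a piece $P$ of layer $i$ we set $P^-:=P\cap Y_{i-1}$.
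\end{definition}

In the next lemma, neither $Y_0$ nor the layering has to be invariant.

\begin{lemma}\label{lem:thicken}
Let a finite group $H$ act with no fixed face on a simplicial complex $Y$. Suppose that $Y_0$ is a uniformly collapsible subcomplex and that $(Y,Y_0)$ has a layering in which every pair $(P,P^-)$ satisfies the hypotheses of Fact \ref{fact:whitehead}. Then $H$ acts with no fixed face on a uniformly collapsible simplicial complex, which is finite if $Y$ is finite and countable if $Y$ is countable.
\end{lemma}

\begin{proof}
For each piece $P$ choose $M_P$ as in Corollary \ref{cor:whitehead}. The pairs $(P,P^-)$ fall into finitely many isomorphism types, so the $M_P$ can be chosen of bounded size. For each $P$ and each $h\in H$, glue a copy $(h,M_P)$ of $M_P$ to $Y$ along the map $h:P\rightarrow hP$. The result $\widehat Y$ is a finite dimensional simplicial cell complex. The action of $H$ extends to it and permutes the new cells freely, so no cell is invariant.

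By Lemma \ref{lem:rounds}(i), we can collapse all copies $(h,M_P)$ with $h\neq1$ back into $Y$ in finitely many rounds. What remains is $\widehat Y_r$, where $\widehat Y_i$ denotes the union of $Y_i$ and the copies $(1,M_P)$ with $P$ in a layer at most $i$. If $P$ is in layer $i$, then $(1,M_P)$ meets $\widehat Y_{i-1}$ in $P^-$. Hence $\widehat Y_i$ collapses uniformly to $\widehat Y_{i-1}$, by the same lemma. Since $\widehat Y_0=Y_0$, the complex $\widehat Y$ is uniformly collapsible. Its barycentric subdivision has the required properties.
\end{proof}

Floyd and Richardson \cite{floyd-richardson} constructed a simplicial action of the alternating group $A_5$, without fixed points, on a finite contractible complex. Taking a vertex for $Y_0$ and the whole complex as the only piece, we obtain the following well-known consequence.

\begin{corollary}\label{cor:A5}
The group $A_5$ acts with no fixed face on a finite collapsible simplicial complex.
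\end{corollary}

For a cyclic group, the Lefschetz theorem forces the complex to be infinite. As in \cite{conner-floyd}, we play two primes against each other. To keep the number of layers finite we use a form of the Eilenberg swindle.

\begin{lemma}\label{lem:Yp}
Let $p$ be a prime. There are a countable simplicial complex $Y$ on which $\Z/p\Z$ acts with no fixed face, a vertex $o$, and a layering of $(Y,\{o\})$ such that every piece $P$ contains $o$ and $H_*(P,P^-)$ is a finite $p$-group.
\end{lemma}

\begin{proof}
Let $\theta$ generate the group and set $\nu:=1+\theta+\dots+\theta^{p-1}$. Let $S$ be the join of two $3p$-gons, on each of which $\theta$ acts as the rotation by three steps. This is a $3$-sphere with no fixed face, and its fundamental class $a_0$ satisfies $\theta a_0=a_0$. Let $o$ be a vertex of $S$.

We attach cells in orbits: with each cell $c$ we attach distinct cells $\theta c,\dots,\theta^{p-1}c$ by the translated attaching maps. For every $n\geq1$, first attach orbits of $3$-cells $a_n$ and $b_n$, using the constant map with value $o$. Then attach orbits of $4$-cells $c_n$, $d_n$, $e_n$ with
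\[
\partial c_n=(1-\theta)a_n,\qquad \partial d_n=\nu b_n,\qquad \partial e_n=a_{n-1}+b_n.
\]
Each of these is attached to the union of $S$ and the orbits of $3$-cells occurring in its boundary. This is possible because that union has the homotopy type of a wedge of $3$-spheres.

Let $Z_n$ be the union of $S$ and the orbits of $a_n,b_n,c_n,d_n$. It is $2$-connected, so the Hurewicz map $\pi_4(Z_n)\rightarrow H_4(Z_n)$ is onto. Since $\nu(1-\theta)=0$, the chain $\nu c_n+(1-\theta)d_n$ is a cycle. We can therefore attach to $Z_n$ an orbit of $5$-cells $f_n$ with
\[
\partial f_n=\nu c_n+(1-\theta)d_n.
\]

To obtain a simplicial complex $Y$, realize each attachment by the simplicial mapping cone of a simplicial approximation to the attaching map, and use its translates for the rest of the orbit. This leaves the part already built unchanged. Make the same choices for all $n$, except for $e_1$. Every face outside $S$ belongs to exactly one of the attached cells, so there is no fixed face.

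There are three layers.
\begin{enumerate}
\item The only piece of layer $1$ consists of $S$, the orbits of $b_1$ and $e_1$, and the single cell $d_1$.
\item Layer $2$ has a piece for each $n\geq2$. It consists of $S$, the orbits of $a_{n-1}$, $b_n$ and $e_n$, the single cell $d_n$, and the cells $\theta^ic_{n-1}$ with $0<i<p$.
\item Layer $3$ has a piece for each $n\geq1$. It consists of $Z_n$ and the orbit of $f_n$. Its new cells are $c_n$, the cells $\theta^id_n$ with $0<i<p$, and the orbit of $f_n$.
\end{enumerate}
Two distinct pieces of the same layer meet in $S$, so this is a layering.

In each case the cellular chain complex of $(P,P^-)$ is a single map between free abelian groups of equal rank, namely $p+1$, $2p$ and $p$ respectively. In layers $1$ and $2$, the relations defining its cokernel say that $\theta^ia_{n-1}=a_{n-1}=-\theta^ib_n$ for all $i$ and that $pa_{n-1}=0$. In layer $3$ they say that $\theta^{i+1}d_n=\theta^id_n+c_n$ for all $i$, where $d_n=0$; that is, $\theta^id_n=ic_n$ and $pc_n=0$. Thus the cokernel is always $\Z/p\Z$, and consequently the kernel is zero.
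\end{proof}

\begin{theorem}\label{thm:complex}
Let $p$ and $p'$ be distinct primes. Then $\Z/pp'\Z$ acts with no fixed face on a countable uniformly collapsible simplicial complex.
\end{theorem}

\begin{proof}
Let $(Y,o)$ and $(Y',o')$ be given by Lemma \ref{lem:Yp} for $p$ and $p'$. The group $\Z/p\Z\times\Z/p'\Z$ acts on $Y*Y'$ with no fixed face. Set $Y_0:=(o*Y')\cup(Y*o')$. Pairing each face $\sigma\neq\emptyset,\{o\}$ of $Y$ with $\sigma\cup\{o'\}$, in decreasing order of dimension, we collapse $Y_0$ uniformly to the cone $o*Y'$. This cone collapses uniformly to $o$ in the same way.

For pieces $P$ of $Y$ and $P'$ of $Y'$, in layers $i$ and $i'$, put $P*P'$ in layer $i+i'-1$. Every face outside $Y_0$ has the form $\sigma\cup\sigma'$, with $\sigma\in P\setminus P^-$ and $\sigma'\in P'\setminus P'^-$, for exactly one pair $(P,P')$. Hence we have a layering of $(Y*Y',Y_0)$, with
\[
(P*P')^-=(P^-*P')\cup(P*P'^-).
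\]
The join of a connected complex and a nonempty one is simply connected. So $P*P'$ and both terms of this union are simply connected. The two terms meet in the connected complex $P^-*P'^-$, hence their union is simply connected too.

Up to a shift of degree, the chain complex of $(P*P',(P*P')^-)$ is the tensor product of those of $(P,P^-)$ and $(P',P'^-)$. Their homology groups are finite of coprime orders, so the product is acyclic by the K\"unneth formula. Now apply Lemma \ref{lem:thicken}.
\end{proof}

\section{The game of a collapsible complex}\label{sec:game}

From now on, $H$ is a group of finite order $q$ acting with no fixed face on a uniformly collapsible simplicial complex $K$. Let $V$ be the set of vertices of $K$ and let $D$ be the largest size of a face. Fix subcomplexes
\[
\{o\}=K_0\subseteq K_1\subseteq\dots\subseteq K_T=K
\]
and, for each $i\geq 1$, a collapse of $K_i$ to $K_{i-1}$ in one round. Note that $q\geq2$, $D\geq 2$ and $T\geq1$.

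A \emph{pointed face} is a pair $j=(\tau_j,v_j)$, where $\tau_j$ is a face and $v_j\in\tau_j$. We set $\sigma_j:=\tau_j\setminus\{v_j\}$. The group $H$ acts on the set $J$ of pointed faces. We say that $j$ is \emph{matched}, of \emph{rank} $i$, if $(\sigma_j,\tau_j)$ is one of the pairs in the collapse of $K_i$ to $K_{i-1}$. We also declare $j_0:=(\{o\},o)$ to be matched, of rank $0$. Every face $\rho$, including the empty one, is equal to $\sigma_j$ or $\tau_j$ for exactly one matched $j$, which we denote by $j(\rho)$. Definition \ref{def:uniform} gives:

\begin{fact}\label{fact:rank}
If $j$ is matched and $\rho$ is a subset of $\tau_j$ other than $\sigma_j$ and $\tau_j$, then $j(\rho)$ has smaller rank than $j$.
\end{fact}

Thus the rank is essentially a discrete Morse function in the sense of Forman \cite{forman}. Define $\psi:J\rightarrow\Z$ by
\[
\psi(j):=\begin{cases}
-1&\text{if } j=j_0,\\
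\text{the rank of } j&\text{if $j$ is matched and } j\neq j_0,\\
T+1&\text{if $j$ is not matched.}
\end{cases}
\]
Set
\[
\alpha:=\frac1{4qD},\qquad \varepsilon:=\frac{\alpha}{4T},\qquad \mu:=\frac{\alpha^2}2,
\]
so that $\alpha+\varepsilon\leq 1/q$ and $2(D+1)(\alpha+\varepsilon)\leq1$. For $y\in V$ and $j\in J$ let
\[
Q(y,j):=[y\in\tau_j]+\varepsilon[y=v_j]-(1-\alpha).
\]
Then $Q$ is $H$-invariant and $|Q|\leq1$. Encoding the faces of a complex by a form on nonnegative vectors is in the spirit of Motzkin and Straus \cite{motzkin-straus}.

A \emph{position} consists of a weight $w$ on $V$, a weight $w'$ on $J$, and nonnegative numbers $s_d$ for $d\in H$. We write $m:=|w|$, $m':=|w'|$ and $s:=\sum_ds_d$. The first player chooses $w$, the second chooses $w'$, and the $s_d$ are parameters. The \emph{payoffs} of a vertex and of a pointed face are
\[
U(y):=\sum_jQ(y,j)w'(j),\qquad U'(j):=\sum_yw(y)Q(y,j)-\sum_ds_d\,\psi(d^{-1}j).
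\]
Informally, $\psi$ draws the second player towards matched pointed faces of low rank, and the bonus $\varepsilon$ draws the first player from $\sigma_j$ towards $v_j$. Together they follow the collapse.

\begin{lemma}\label{lem:symmetric}
If $w$ is $H$-invariant and all the $s_d$ are equal, then $U'(j)\leq0$ for every $j\in J$.
\end{lemma}

\begin{proof}
Each orbit of vertices has at most $q$ elements, and one of them is outside $\tau_j$. So $w(\tau_j)\leq(1-1/q)m$ and $\sum_yw(y)Q(y,j)\leq(\alpha+\varepsilon-1/q)m\leq0$. The stabilizer of $o$ is a proper subgroup, so $d^{-1}j=j_0$ for at most half of the elements $d$. For the others $\psi(d^{-1}j)\geq1$. Hence $\sum_d\psi(d^{-1}j)\geq0$.
\end{proof}

Let $a:=\max(0,\sup U)$ and $a':=\max(0,\sup U')$. With $U$ held fixed, the supremum of $2\sum_yw(y)U(y)-|w|^2$ over all weights $w$ is $a^2$. With $U'$ held fixed, the supremum of $2\sum_jw'(j)U'(j)-\mu|w'|^2$ is $a'^2/\mu$. The \emph{regrets} $R$ and $R'$ of a position are the amounts by which its weights fall short of these suprema. Explicitly,
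\begin{equation}\label{eq:regrets}
\begin{aligned}
R&=(a-m)^2+2\sum_yw(y)\bigl(a-U(y)\bigr),\\
R'&=\frac{(a'-\mu m')^2}{\mu}+2\sum_jw'(j)\bigl(a'-U'(j)\bigr).
\end{aligned}
\end{equation}
All terms here are nonnegative. The next proposition says that the regrets cannot both be small when one translate of $\psi$ predominates.

\begin{proposition}\label{prop:local}
There is $\gamma\in(0,1]$ such that every position satisfies
\[
R+R'+\bigl(s-\max_ds_d\bigr)^2\geq\gamma\,(m^2+m'^2+s^2).
\]
\end{proposition}

\begin{proof}
Both sides are homogeneous of degree two. So if the statement fails, there is a sequence of positions with $m^2+m'^2+s^2=1$ along which the left side tends to $0$. Below, $o(1)$ denotes a quantity tending to $0$ along the sequence, uniformly in $y$ and $j$, and all assertions concern sufficiently late terms. Translating each position by an element of $H$, we may suppose that $s_d$ is largest at the identity. Then
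\begin{equation}\label{eq:U'}
U'(j)=w(\tau_j)+\varepsilon w(v_j)-(1-\alpha)m-s\psi(j)+o(1).
\end{equation}
By \eqref{eq:regrets},
\begin{equation}\label{eq:masses}
a=m+o(1),\qquad a'=\mu m'+o(1).
\end{equation}

Choose positive numbers $\zeta\rightarrow0$ with $R+R'\leq\zeta^2$. By \eqref{eq:regrets}, the vertices $y$ with $U(y)<a-\zeta$ have total weight at most $\zeta$, and so do the pointed faces $j$ with $U'(j)<a'-\zeta$. Replace all these weights by $0$. This changes $m,m',U,U',a,a'$ by $o(1)$. So \eqref{eq:U'} and \eqref{eq:masses} still hold, $m^2+m'^2+s^2\rightarrow1$, and now
\begin{equation}\label{eq:best}
\begin{aligned}
U(y)&=a+o(1)&&\text{for } y\in\supp w,\\
U'(j)&=a'+o(1)&&\text{for } j\in\supp w'.
\end{aligned}
\end{equation}
Passing to a subsequence, we suppose that $m$, $m'$ and $s$ converge.

\begin{claim}\label{claim:positive}
The limit of $m'$ is positive.
\end{claim}

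\begin{proof}
Otherwise $a\leq m'\rightarrow0$. By \eqref{eq:masses} we get $m\rightarrow0$ and $a'\rightarrow0$, hence $s\rightarrow1$. But $a'\geq U'(j_0)\geq s-m-o(1)$ by \eqref{eq:U'}, a contradiction.
\end{proof}

\begin{claim}\label{claim:common}
The faces $\tau_j$, for $j\in\supp w'$, have a common vertex.
\end{claim}

\begin{proof}
This is clear if $\supp w'=\{j_0\}$, so suppose otherwise. By Claim \ref{claim:positive} and \eqref{eq:masses}, $a'$ has a positive limit. Hence \eqref{eq:U'} and \eqref{eq:best} give
\[
w(\tau_j)>(1-\alpha-\varepsilon)m+s\psi(j)\qquad\text{for all } j\in\supp w'.
\]
Applied to some $j\neq j_0$, this yields $s<(\alpha+\varepsilon)m$. Since $\psi\geq-1$, it follows that $w(\tau_j)>m-2(\alpha+\varepsilon)m$ for all $j\in\supp w'$. As faces have at most $D$ vertices, some vertex $y$ satisfies
\[
w(y)>\frac{1-2(\alpha+\varepsilon)}{D}\,m\geq2(\alpha+\varepsilon)m.
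\]
This vertex belongs to $\tau_j$ for every $j\in\supp w'$.
\end{proof}

The payoff of a common vertex is at least $\alpha m'$, so $a\geq\alpha m'$. With \eqref{eq:masses} this gives
\begin{equation}\label{eq:small}
\lim m>0\qquad\text{and}\qquad a'\leq\frac\alpha2\,m+o(1).
\end{equation}
With \eqref{eq:best} it gives, for every $y\in\supp w$,
\begin{equation}\label{eq:cover}
\sum_jw'(j)\bigl([y\in\tau_j]+\varepsilon[y=v_j]\bigr)\geq m'-o(1).
\end{equation}

\begin{claim}\label{claim:s}
We have $s\geq2\varepsilon m-o(1)$.
\end{claim}

\begin{proof}
Let $y\in\supp w$. By \eqref{eq:cover}, the pointed faces $j$ with $y\notin\tau_j$ have total weight at most $\varepsilon m'+o(1)$. Since $(D+1)\varepsilon<1$, any set of at most $D+1$ vertices of $\supp w$ lies in a face. Hence $\supp w$ has at most $D$ elements and is itself a face $\rho$. Now
\[
a'\geq U'(j(\rho))\geq\alpha m-Ts-o(1).
\]
By \eqref{eq:small}, $Ts\geq\alpha m/2-o(1)$, which is the claim.
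\end{proof}

\begin{claim}\label{claim:matched}
Every $j\in\supp w'$ is matched and satisfies $\sigma_j\subseteq\supp w$.
\end{claim}

\begin{proof}
Suppose that $j$ is a counterexample. If $j$ is not matched, let $\rho:=\tau_j$. If it is matched, let $\rho:=\tau_j\setminus\{y\}$, where $y\in\sigma_j$ and $w(y)=0$. Let $i:=j(\rho)$. In both cases $w(\tau_i)\geq w(\tau_j)$ and $\psi(i)\leq\psi(j)-1$; in the second case the latter inequality follows from Fact \ref{fact:rank}. By \eqref{eq:U'}, \eqref{eq:best} and Claim \ref{claim:s},
\[
U'(i)\geq U'(j)-\varepsilon m+s-o(1)\geq a'+\varepsilon m-o(1).
\]
Since $\lim m>0$, this contradicts the definition of $a'$.
\end{proof}

To finish, let $j$ be an element of $\supp w'$ of largest rank. If $j=j_0$, then $\supp w'=\{j_0\}$ and \eqref{eq:cover} gives $\supp w=\{o\}$. Then $a'\geq U'(j_0)\geq\alpha m-o(1)$, contrary to \eqref{eq:small}.

So $j\neq j_0$, and $\sigma_j$ is a nonempty subset of $\supp w$. By Fact \ref{fact:rank} and the choice of $j$, no other $i\in\supp w'$ satisfies $\sigma_j\subseteq\tau_i$. Summing \eqref{eq:cover} over $y\in\sigma_j$, we get
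\[
|\sigma_j|\,w'(j)+(|\sigma_j|-1+\varepsilon)\bigl(m'-w'(j)\bigr)\geq|\sigma_j|\,m'-o(1).
\]
Hence $w'(j)=m'-o(1)$. It follows that $U(y)=\alpha m'+o(1)$ for $y\in\sigma_j$, whereas $a\geq U(v_j)=(\alpha+\varepsilon)m'+o(1)$. By Claim \ref{claim:positive} this contradicts \eqref{eq:best}, and the proposition is proved.
\end{proof}

\section{The lattice of a collapsible complex}\label{sec:lattice}

We keep the notation of Section \ref{sec:game}. With $\gamma$ as in Proposition \ref{prop:local}, set
\[
\xi:=\frac1{T+6},\quad t:=\xi\sqrt{\frac\gamma2},\quad \delta:=\frac{\gamma\xi^2}{12},\quad C:=\frac{T+2}{\sqrt\mu},\quad \eta:=\frac{\delta}{2C+7}.
\]
Only after these choices do we choose $k$. It may be any integer with
\begin{equation}\label{eq:k}
\eta^2t\sqrt k\geq C+1.
\end{equation}

\subsection{A game on a tree}

We call the words of length $k$ over the alphabet $H$ \emph{leaves}, and the shorter words, including the empty one, \emph{nodes}. The word $u$ followed by the letter $d$ is written $ud$.

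An element of the iterated wreath product $\Gamma_k$ is a family $\pi=(\pi_u)$ of elements of $H$ indexed by the nodes. It acts on words: it fixes the empty word, and it sends $ud$ to $\pi(u)$ followed by the letter $\pi_u\cdot d$. It also acts on the pairs $(u,y)$ and $(u,j)$, where $u$ is a node, $y\in V$ and $j\in J$, by
\[
\pi(u,y):=(\pi(u),\pi_uy),\qquad \pi(u,j):=(\pi(u),\pi_uj).
\]

For a weight $\lambda$ on the leaves and a word $u$, let $\lambda_u$ be the total weight of the leaves beginning with $u$. Sums over $u$ will always range over the nodes. We set
\[
\langle\lambda,\lambda'\rangle:=\sum_u\lambda_u\lambda'_u,\qquad \|\lambda\|:=\langle\lambda,\lambda\rangle^{1/2}.
\]
The number $\|\lambda\|^2$ can be as large as $k|\lambda|^2$. The reason for using a tree is that the next bound does not depend on $k$.

\begin{lemma}\label{lem:tree}
$\sum_u(\lambda_u-\max_d\lambda_{ud})^2\leq|\lambda|^2$.
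\end{lemma}

\begin{proof}
Since $\lambda_u=\sum_d\lambda_{ud}$, we have
\[
(\lambda_u-\max_d\lambda_{ud})^2\leq\lambda_u^2-\lambda_u\max_d\lambda_{ud}\leq\lambda_u^2-\sum_d\lambda_{ud}^2.
\]
The sum of the right sides telescopes and is at most $|\lambda|^2$.
\end{proof}

Let $\mathcal A$ be the convex cone of pairs $c=(\lambda,w)$, where $\lambda$ is a weight on the leaves and $w=(w_u)$ is a family of weights on $V$ indexed by the nodes. Let $\mathcal B$ be the cone of pairs $z=(\lambda',w')$, where $\lambda'$ is a weight on the leaves and $w'=(w'_u)$ is a family of weights on $J$. We write $\|w\|^2:=\sum_u|w_u|^2$, and similarly for $w'$.

A pair $(c,z)\in\mathcal A\times\mathcal B$ determines at each node $u$ a position in the sense of Section \ref{sec:game}, with weights $w_u$, $w'_u$ and parameters $s_d:=\lambda_{ud}$. Denote its payoffs by $U_u,U'_u$ and its regrets by $R_u,R'_u$. Define
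\begin{gather*}
\beta(c,z):=\langle\lambda,\lambda'\rangle+\sum_u\sum_jw'_u(j)U'_u(j),\\
N(c):=\Bigl(\|w\|^2+\|\lambda\|^2+\frac{|\lambda|^2}{t^2}\Bigr)^{1/2},\qquad
N'(z):=\Bigl(\mu\|w'\|^2+\frac{|\lambda'|^2}{t^2}\Bigr)^{1/2}.
\end{gather*}
The function $\beta$ is bilinear, and $N,N'$ are positively homogeneous and subadditive. All three are $\Gamma_k$-invariant; for $\beta$ this follows from the invariance of $Q$ and the identity $(\pi_ud)^{-1}(\pi_uj)=d^{-1}j$. Let $\mathcal A_1$ and $\mathcal B_1$ be the convex sets defined by $N\leq1$ and $N'\leq1$.

Since $|U'_u|\leq|w_u|+(T+1)\lambda_u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bound}
|\beta(c,z)-\langle\lambda,\lambda'\rangle|\leq\bigl(\|w\|+(T+1)\|\lambda\|\bigr)\|w'\|\leq C\,N(c)N'(z).
\end{equation}
In particular $\beta(c,z)\geq-C\,N(c)N'(z)$.

\begin{lemma}\label{lem:invariant}
Let $\Gamma$ be a subgroup of $\Gamma_k$ which is transitive on the leaves. If $c\in\mathcal A_1$ is $\Gamma$-invariant, then $\beta(c,z)<1$ for all $z\in\mathcal B_1$.
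\end{lemma}

\begin{proof}
The weight $\lambda$ is constant. Let $u$ be a node and $h\in H$. Some $\pi\in\Gamma$ sends the word $u1$ to $uh$, and then $\pi(u)=u$ and $\pi_u=h$. Hence $w_u$ is $H$-invariant, and $U'_u\leq0$ by Lemma \ref{lem:symmetric}. Since $|\lambda|,|\lambda'|\leq t$, we obtain
\[
\beta(c,z)\leq\langle\lambda,\lambda'\rangle=\sum_{i<k}q^{-i}|\lambda||\lambda'|\leq2t^2<1.\qedhere
\]
\end{proof}

The next proposition says that the game has no approximate equilibrium of value close to $1$.

\begin{proposition}\label{prop:global}
Let $c\in\mathcal A_1$ and $z\in\mathcal B_1$ satisfy $\beta(c,z)\geq1$. Then either $\beta(c^*,z)>1+\delta$ for some $c^*\in\mathcal A_1$, or $\beta(c,z^*)>1+\delta$ for some $z^*\in\mathcal B_1$.
\end{proposition}

\begin{proof}
Suppose not. By homogeneity,
\begin{equation}\label{eq:dual}
\beta(c^*,z)\leq(1+\delta)N(c^*)\qquad\text{for all } c^*\in\mathcal A.
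\end{equation}
So the function $c^*\mapsto2\beta(c^*,z)-N(c^*)^2$ is at most $(1+\delta)^2\leq1+3\delta$ on $\mathcal A$, while its value at $c$ is at least $1$. When $\lambda$ is held fixed, this function is a constant plus
\[
\sum_u\Bigl(2\sum_yw_u(y)U_u(y)-|w_u|^2\Bigr).
\]
The $w_u$ can be varied independently, so $\sum_uR_u\leq3\delta$. The same argument for $z^*\mapsto2\beta(c,z^*)-N'(z^*)^2$ gives $\sum_uR'_u\leq3\delta$.

Now sum the inequality of Proposition \ref{prop:local} over all nodes. By Lemma \ref{lem:tree} and $|\lambda|\leq t$,
\[
\gamma\bigl(\|w\|^2+\|w'\|^2+\|\lambda\|^2\bigr)\leq6\delta+t^2=\gamma\xi^2.
\]
Thus $\|w\|$, $\|w'\|$ and $\|\lambda\|$ are all at most $\xi$.

It remains to bound $\|\lambda'\|$. Let $c^*:=(\lambda',0)$. Since $|\lambda'|\leq t$, we have $N(c^*)\leq\|\lambda'\|+1$. From \eqref{eq:bound}, $(T+1)\xi\leq1$ and \eqref{eq:dual}, we get
\[
\|\lambda'\|^2-\|\lambda'\|\leq\beta(c^*,z)\leq2\|\lambda'\|+2.
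\]
Hence $\|\lambda'\|\leq4$. Using \eqref{eq:bound} once more,
\[
\beta(c,z)\leq4\xi+(T+2)\xi^2<5\xi<1,
\]
a contradiction.
\end{proof}

\subsection{A Galois lattice of finite length}

To obtain a lattice of finite length we restrict the weights to a grid. For a positive integer $n$, let $A$ and $B$ be the sets of elements of $\mathcal A_1$ and of $\mathcal B_1$ in which all values of all the weights are multiples of $1/n$. These sets are $\Gamma_k$-invariant.

\begin{lemma}\label{lem:rounding}
If $n$ is large enough, then the following hold.
\begin{enumerate}[(i)]
\item For every $c=(\lambda,w)\in\mathcal A$ with $N(c)\leq1-\eta$, there is $\hat c=(\hat\lambda,\hat w)\in A$ such that $\hat\lambda\geq\lambda$ and $\beta(\hat c,z)\geq\beta(c,z)-\eta$ for all $z\in\mathcal B_1$.
\item For every $z=(\lambda',w')\in\mathcal B$ with $N'(z)\leq1-\eta$, there is $\hat z=(\hat\lambda',\hat w')\in B$ such that $\hat\lambda'\geq\lambda'$ and $\beta(c,\hat z)\geq\beta(c,z)-\eta$ for all $c\in\mathcal A_1$.
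\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii) by random rounding. The numbers $N'(z)$ and $\beta(c,z)$ depend on $w'_u$ only through the linear forms
\[
|w'_u|,\qquad \sum_j\psi(d^{-1}j)w'_u(j),\qquad \sum_j\bigl([y\in\tau_j]+\varepsilon[y=v_j]\bigr)w'_u(j),
\]
where $d\in H$ and $y\in V$. For each $j$, the squares of the coefficients of $w'_u(j)$ in all these forms have sum at most $\kappa:=1+q(T+1)^2+4D$.

Round each $w'_u(j)$ independently up or down to a multiple of $1/n$, with probabilities that preserve its expectation. The variance of the rounded value is at most $w'_u(j)/n$. So the expected sum of the squared errors in all the forms is at most $\kappa|w'_u|/n\leq\kappa/(n\sqrt\mu)$. Hence some rounding changes every form by $O(n^{-1/2})$.

Do this at each node, and round $\lambda'$ upwards. The tree is finite, and every $c\in\mathcal A_1$ satisfies $|w_u|\leq1$ and $|\lambda|\leq t$. Therefore $N'(z)$ and $\beta(c,z)$ change by $O(n^{-1/2})$, with a constant independent of $z$ and of $c\in\mathcal A_1$. This proves (ii).

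The proof of (i) is the same, with the forms $|w_u|$ and $w_u(y)$ for $y\in V$. Here one uses that $U'_u(j)$ involves at most $D+1$ of these forms and that $|w'_u|\leq1/\sqrt\mu$ and $|\lambda'|\leq t$ on $\mathcal B_1$.
\end{proof}

Fix such an $n$.

\begin{definition}
We let $L$ be the Galois lattice of the relation $\beta(c,z)\geq1$ between $A$ and $B$.
\end{definition}

The group $\Gamma_k$ acts on $L$ by automorphisms. The zero elements of $A$ and $B$ are related to nothing. So the least and largest elements of $L$ are $\emptyset$ and $A$, and a closed set $F$ is in $\overline L$ exactly when $F$ and $F^\perp$ are both nonempty.

The proof of the next lemma is the Ramsey argument familiar from the theory of equations in model theory (see \cite{pillay-srour} for that notion).

\begin{lemma}\label{lem:length}
The lattice $L$ has finite length.
\end{lemma}

\begin{proof}
For $c\in A$, list the pairs $(u,y)$ with $w_u(y)>0$ as $c(1),c(2),\dots$, and give such an entry the coefficient $w_u(y)$. For $z\in B$, make a list $z(1),z(2),\dots$ with one entry $(u,y)$ for each triple $(u,j,y)$ such that $w'_u(j)>0$ and $y\in\tau_j$. Give this entry the coefficient $(1+\varepsilon[y=v_j])w'_u(j)$. Masses are bounded and nonzero values are at least $1/n$, so these lists have bounded length.

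Call $(i,i')$ a \emph{coincidence} of $(c,z)$ if $c(i)=z(i')$. Then $\beta(c,z)$ is the sum, over all coincidences, of the product of the two coefficients, plus
\[
\langle\lambda,\lambda'\rangle-(1-\alpha)\sum_u|w_u||w'_u|-\sum_u\sum_d\lambda_{ud}\sum_j\psi(d^{-1}j)w'_u(j).
\]
Let the \emph{type} of $c$ consist of its sequence of coefficients, of $\lambda$, and of the numbers $|w_u|$. Let the type of $z$ consist of its sequence of coefficients, of $\lambda'$, and of the numbers $|w'_u|$ and $\sum_j\psi(d^{-1}j)w'_u(j)$. The \emph{pattern} of $(c,z)$ consists of the two types and the set of coincidences. There are finitely many patterns. The pattern determines $\beta(c,z)$, and for given types, adding coincidences can only increase $\beta(c,z)$.

Let $F_0\subsetneq\dots\subsetneq F_r$ be closed sets. For $1\leq l\leq r$, choose $c_l\in F_l\setminus F_{l-1}$ and $z_l\in F_{l-1}^\perp$ with $\beta(c_l,z_l)<1$. Then $\beta(c_l,z_{l'})\geq1$ whenever $l<l'$. If $r$ exceeds a bound depending only on the number of patterns, Ramsey's theorem gives three indices, which we rename $1<2<3$, such that $(c_1,z_2)$, $(c_1,z_3)$ and $(c_2,z_3)$ have the same pattern. The pair $(c_2,z_2)$ has the same types as these pairs. Moreover, each coincidence $(i,i')$ of their pattern is a coincidence of $(c_2,z_2)$, because
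\[
c_2(i)=z_3(i')=c_1(i)=z_2(i').
\]
Hence $\beta(c_2,z_2)\geq\beta(c_1,z_2)\geq1$, a contradiction. So $r$ is bounded.
\end{proof}

\subsection{Proof of Main Theorem \ref{main3}}

By Lemma \ref{lem:length}, every closed set is the closure of a finite subset of $A$. Since $A$ is finite if $K$ is finite and countable if $K$ is countable, (ii) holds.

For (i), let $\Gamma$ be transitive on the leaves and suppose that it fixes some $F\in\overline L$. Take $c\in F$ and $z\in F^\perp$. The $\Gamma$-orbit of $c$ lies in $F$, so its average $\overline c$ satisfies $\beta(\overline c,z)\geq1$. But $\overline c$ is a $\Gamma$-invariant element of $\mathcal A_1$, which contradicts Lemma \ref{lem:invariant}.

It remains to find an element with no complement. Fix a leaf $g$ and let $\chi$ be the weight equal to $1$ at $g$ and $0$ elsewhere. Set
\[
e:=\Bigl(\frac{\eta}{\sqrt k}\,\chi,\,0\Bigr)\in\mathcal A,\qquad e':=(\eta t\chi,\,0)\in\mathcal B.
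\]
By \eqref{eq:k} we have $kt^2\geq1$, so $N(e)\leq2\eta$; also $N'(e')=\eta$. Let
\[
X:=\{(\lambda,w)\in A:\lambda(g)\geq\eta/\sqrt k\},\qquad X':=\{(\lambda',w')\in B:\lambda'(g)\geq\eta t\}.
\]
Both sets are nonempty, by Lemma \ref{lem:rounding} applied to $e$ and $e'$. The leaf $g$ has $k$ nodes as prefixes. So for $c\in X$ and $z\in X'$, the inequalities \eqref{eq:bound} and \eqref{eq:k} give
\[
\beta(c,z)\geq\langle\lambda,\lambda'\rangle-C\geq\eta^2t\sqrt k-C\geq1.
\]
Hence the closed set $x:=X'^\perp$ contains $X$ and belongs to $\overline L$.

\begin{claim}\label{claim:meets}
For every $F\in\overline L$, either $F$ meets $X$ or $F^\perp$ meets $X'$.
\end{claim}

\begin{proof}
Since $L$ has finite length, there are nonempty finite sets $F_0\subseteq F$ and $Z_0\subseteq F^\perp$ with $F_0^\perp=F^\perp$ and $Z_0^\perp=F$. We show that one of the following holds:
\begin{enumerate}[(a)]
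\item some $c^*\in\mathcal A_1$ satisfies $\beta(c^*,z)>1+\delta$ for all $z\in Z_0$;
\item some $z^*\in\mathcal B_1$ satisfies $\beta(c,z^*)>1+\delta$ for all $c\in F_0$.
\end{enumerate}
If both fail, Fact \ref{fact:minimax} gives $\overline z$ in the convex hull of $Z_0$ and $\overline c$ in the convex hull of $F_0$ such that $\beta(\cdot,\overline z)\leq1+\delta$ on $\mathcal A_1$ and $\beta(\overline c,\cdot)\leq1+\delta$ on $\mathcal B_1$. By bilinearity $\beta(\overline c,\overline z)\geq1$. This contradicts Proposition \ref{prop:global}.

In case (a), let $c:=(1-3\eta)c^*+e$. Then $N(c)\leq1-\eta$, and for $z\in Z_0$ we have, by \eqref{eq:bound},
\[
\beta(c,z)\geq(1-3\eta)(1+\delta)-2\eta C\geq1+\delta-(2C+6)\eta=1+\eta.
\]
The element $\hat c$ given by Lemma \ref{lem:rounding}(i) therefore belongs to $X$ and to $Z_0^\perp=F$. In case (b), the same estimates apply to $(1-3\eta)z^*+e'$, and Lemma \ref{lem:rounding}(ii) gives an element of $X'$ which belongs to $F_0^\perp=F^\perp$.
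\end{proof}

Let $F\in\overline L$. If $F$ meets $X$, then $F\wedge x\neq0$. If $z\in F^\perp\cap X'$, then $F\vee x\subseteq\{z\}^\perp\neq A$, so $F\vee x\neq1$. By Claim \ref{claim:meets}, $F$ is not a complement of $x$. Neither are $0$ and $1$, since $x\in\overline L$. Thus $L$ is noncomplemented. \qed

\subsection{Proofs of Main Theorems \ref{main1} and \ref{main2}}

Let $q:=pp'$ and $H:=\Z/q\Z$. Apply Main Theorem \ref{main3} to the complex of Theorem \ref{thm:complex}, obtaining a countable noncomplemented lattice $L$ of finite length. Writing $H$ additively, define $\pi\in\Gamma_k$ by $\pi_u:=1$ if all letters of $u$ are equal to $q-1$, and $\pi_u:=0$ otherwise. If leaves are read as expansions in base $q$, lowest digit first, then $\pi$ is addition of $1$ modulo $q^k$. So $\pi$ has order $q^k$ and generates a subgroup which is transitive on the leaves. It induces an automorphism of $L$ which fixes only $0$ and $1$, and its restriction to $\overline L$ is an order preserving map with no fixed point. This proves Main Theorem \ref{main1}.

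For Main Theorem \ref{main2}, apply Main Theorem \ref{main3} to the finite complex of Corollary \ref{cor:A5}, and take $\Gamma_k$ itself as the transitive subgroup. \qed

\section{Conclusion and further developments}\label{sec:conclusion}

The table records when a fixed point, or a common fixed point, must exist in the proper part of a noncomplemented lattice.

\begin{center}
\small
\begin{tabular}{|l|c|c|}\hline
 & \textbf{$L$ finite} & \textbf{$L$ of finite length}\\ \hline
Finite $p$-group of automorphisms & yes: Smith & yes: Smith\\ \hline
One order preserving map & yes: \cite{BB1} & no: Main Theorem \ref{main1}\\ \hline
All automorphisms & no: Main Theorem \ref{main2} & no: Main Theorem \ref{main2}\\ \hline
\end{tabular}
\end{center}

\medskip

Main Theorem \ref{main1} also limits the possible proofs of the theorem of Baclawski and Bj\"orner. No induction on the length, and no other argument which uses finiteness only through the lengths of chains, can prove it.

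We have made no attempt to estimate the length of our lattices.

\begin{problem}
What is the least length of a noncomplemented lattice whose proper part does not have FPP?
\end{problem}

Our construction replaces the group $H$ by a much larger one, and we do not know whether this is necessary.

\begin{problem}
Is there a noncomplemented lattice of finite length with an automorphism of order $6$ which fixes only $0$ and $1$?
\end{problem}

Finally, one may ask for more symmetry in Main Theorem \ref{main2}. A positive answer to the last problem would refute the evasiveness conjecture for vertex-transitive complexes (see \cite{barmak-minian}), by means of the complex whose faces are the sets of atoms with join less than $1$.

\begin{problem}
Is there a finite noncomplemented lattice whose atoms have join $1$ and form a single orbit under its automorphisms?
\end{problem}

\end{document}
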